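# Regression coefficient testing under exchangeable noise: optimal rates and a sharp limit on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests of one coefficient in a linear model with $n$ observations and $p$ nuisance covariates that hold their level in finite samples, for every fixed design and every exchangeable noise. For generic designs, existing tests of this kind need $p<n/2$. The residual permutation test of Wen, Wang and Wang detects coefficients of order $n^{-t/(1+t)}$ when $p/n$ stays below $1/3$ and the noise has $1+t$ moments. Under the same model, we attain the optimal rate $n^{-1/2}$ for every $t>0$ whenever $p/n$ stays below $1$. For noise with finite variance, we attain the optimal rate $(n-p)^{-1/2}$ whenever $n-p\ge C\log n$. We also show that valid and consistent testing for all designs becomes possible at $n-p\sim\log n/\log\log n$, with the sharp constant $1$.

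## 1. Introduction

Suppose that we observe $(X,Z,Y)\in\mathbb R^{n\times p}\times\mathbb R^n\times\mathbb R^n$, where

$$Y=X\beta+bZ+\varepsilon,\tag{1}$$

and wish to decide between $H_0:b=0$ and $H_1:b\ne0$. The noise is subject to one condition.

**Assumption 1 (Exchangeable noise).** The law of $\varepsilon$ is unchanged by permuting its coordinates.

Fix $\alpha\in(0,1)$. We call a test *valid* if, under $H_0$, it rejects with probability at most $\alpha$ for every fixed $(X,Z)$, every $\beta$ and every such noise. Power requires a condition on $Z$. We use the one in the main power theorem of Wen, Wang and Wang (2025), abbreviated WWW.

**Assumption 2.** The matrix $X$ is deterministic and $Z=X\beta^Z+e$. The $e_i$ are i.i.d. from a fixed law $\mathbb P_e$ with mean zero and finite positive variance, normalised to one. The vectors $e$ and $\varepsilon$ are independent.

WWW prove that their residual permutation test (RPT) is valid for $p<n/2$. Their Theorem 3 assumes $n>(3+m)p$ for some $m>0$, and centred i.i.d. noise with a finite moment of order $1+t$. It gives power tending to one when $|b|=\Omega(n^{-t/(1+t)})$ for $t\in[0,1)$, and when $\sqrt n|b|\to\infty$ for $t=1$.

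We improve both the range and the rate. None of the following upper bounds places a condition on the entries of $X$.

- If $p/n$ is bounded away from $1$, a valid test attains the optimal rate $n^{-1/2}$ for every $t>0$. For $t=0$ it attains $n^{-1/2+\delta}$ for every $\delta>0$.
- If $n-p\ge C\log n$ and the noise has finite variance, a valid test attains the optimal rate $(n-p)^{-1/2}$. A second test, which only needs least squares fits, loses a factor $\sqrt{\log n}$.
- If $n-p\ge(1+\delta)\log n/\log\log n$ and the noise has finite variance, a valid test detects every fixed $b\ne0$. With $1-\delta$ in place of $1+\delta$, there are designs on which no valid test does.

Section 2 reviews related work. Section 3 defines the tests, Section 4 states their power, and Section 5 gives lower bounds. Section 6 lists what remains open. Proofs are in the Supplement.

### Notation

We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean norm, $\mathbf 1_G$ for the indicator vector of $G\subseteq[n]$, and $\mathrm{Proj}_F$ for orthogonal projection onto $F$. Put

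$$d=n-p-1.$$

When $d\ge1$, fix a $d$-dimensional subspace $\mathcal W$ orthogonal to the constant vectors and to the columns of $X$. Let $Q=\mathrm{Proj}_{\mathcal W}$, with columns $q_1,\dots,q_n$. Throughout, $\pi$ is a uniformly random permutation and $\Pi$ is its matrix, so that $Q\Pi v=\sum_jv_jq_{\pi(j)}$. We set $0/0=0$.

## 2. Literature review

### 2.1 Hypothesis testing of regression coefficients

The cyclic permutation test of Lei and Bickel (2021) is valid when $n/p\ge1/\alpha-1$, and RPT extends the range to $p<n/2$. Guan (2024) introduced permutation-augmented regression, whose size is at most $2\alpha$. Hilbert, MacEachern and Zhang (2025) extended it to robust regression. Li, Zhou and Zhang (2026) showed that the factor $2$ is sharp for a group version, and optimised the group for power.

RPT and its successors remove $\beta$ by adjusting for both $X$ and a permuted copy of $X$. For a generic design this exhausts the residual space at $p=n/2$. We know of no earlier valid test with a power guarantee for arbitrary designs beyond that point.

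D'Haultfœuille and Tuvaandorj (2024) permute within strata defined by discrete covariates. Xia et al. (2026) bound the size distortion of the $F$-test under random designs.

### 2.2 Ideas used from other work

Calibrating a statistic by its worst null distribution is classical; see Dufour (2006). Lemma 1 below is a version of the cycle description of the convex minorant of a random walk, due to Sparre Andersen and Spitzer (see Soloff, Guntuboyina and Pitman, 2019). Its proof is a chamber count closely related to Kabluchko (2020).

Our small-ball bounds follow the Kolmogorov–Rogozin method. Projecting a random vector onto a convex set of large Gaussian measure is a device from discrepancy theory (Rothvoss, 2017). Lemma A2 uses the standard maximal-volume argument, and its statement resembles the stable committees of Jiang, Munagala and Wang (2020). Our lower bound combines rare large errors, as in Bahadur and Savage (1956), with moment matching.

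## 3. Calibrated residual tests: methodology and size validity

For a nonnegative statistic satisfying $T(y)=T(Qy)$, define

$$c_\alpha(T)=\inf\Big\{c\ge0:\ \sup_{v\in\mathbb R^n}\mathbb P\big(T(\Pi v)>c\big)\le\alpha\Big\}.$$

We correlate the residuals with a vector $r\in\mathcal W$, called the *instrument*, which is chosen from $(X,Z)$ to make this critical value small. The objectives below are continuous in $r$, and we take the lexicographically smallest minimiser.

**The linear test $\varphi^{\rm L}$.** Let $T^{\rm L}_r(y)=|\langle r,y\rangle|/\|Qy\|$. Choose $\hat r\in\mathcal W$ to minimise

$$c_\alpha(T^{\rm L}_r)+\|r\|/\sqrt d\qquad\text{subject to }\langle r,Z\rangle=d.\tag2$$

Reject if $T^{\rm L}_{\hat r}(Y)>c_\alpha(T^{\rm L}_{\hat r})$. If $QZ=0$, do not reject.

**The Huber test $\varphi^{\rm H}$.** Let $\psi$ be the Euclidean projection onto $\mathcal W\cap[-1,1]^n$. Thus $\psi(y)$ is the vector of clipped residuals from Huber regression. For $\nu\in[1,2]$ and $\theta\in(0,1]$, put

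$$N_\nu(y)=n^{-1/\nu}\min_{u\perp\mathcal W}\|y-u\|_\nu,\qquad T^{\rm H}_r(y)=\sup\big\{|\langle r,\psi(\lambda y)\rangle|:\lambda\ge0,\ N_\nu(\lambda y)\le\theta\big\}.$$

The $j$th component test uses $\nu=1+1/j$, $\theta=1/j$ and $\alpha_j=\alpha2^{-j}$. It chooses $\hat r\in\mathcal W$ to minimise $c_{\alpha_j}(T^{\rm H}_r)$ subject to $\|r-QZ\|\le\|QZ\|/4$, and rejects if $T^{\rm H}_{\hat r}(Y)>c_{\alpha_j}(T^{\rm H}_{\hat r})$. The test $\varphi^{\rm H}$ rejects if some component does.

**The cycle test $\varphi^{\rm C}$.** Let $\mathrm{Fix}(\Pi)=\{x:\Pi x=x\}$, which is spanned by the indicators of the cycles of $\pi$. Put $a(\Pi)=\|\mathrm{Proj}_{Q\,\mathrm{Fix}(\Pi)}Z\|$. Draw $K=\lceil2/\alpha\rceil$ independent copies $\Pi_1,\dots,\Pi_K$ of $\Pi$, and reject if

$$\frac2{K+1}\Big(1+\#\{k:a(\Pi_k)\ge T^{\rm L}_{QZ}(Y)\}\Big)\le\alpha.$$

This test asks whether $Y$ explains more of $Z$, after adjustment for $X$, than the roughly $\log n$ cycle indicators of a random permutation do.

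**Theorem 1.** *All three tests are valid whenever $p\le n-2$.*

### 3.1 Some intuition

Under $H_0$, the unknown noise values act as a nuisance parameter $v$. Since $v$ may be sorted, it ranges over the cone $\mathcal M$ of nonincreasing vectors. The next lemma says that a randomly permuted copy of this cone behaves like a subspace of dimension about $\log n$, whatever the design.

**Lemma 1.** *For fixed $(X,Z)$,*

$$\sup_{x\in\Pi\mathcal M}\big\{2\langle QZ,x\rangle-\|Qx\|^2\big\}\overset{\rm d}{=}a(\Pi)^2.$$

## 4. Analysis of statistical power

**Theorem 2.** *Suppose that (1) and Assumptions 1 and 2 hold, and fix $\gamma,\delta\in(0,1)$. There is $C=C(\alpha,\gamma,\delta,\mathbb P_e)$ such that, for $n\ge C$ and every $\sigma>0$, the rejection probability is at least $\mathbb P(\|\varepsilon\|\le\sigma\sqrt n)-\gamma$ in each of the following cases.*

*(a) The test is $\varphi^{\rm L}$, $d\ge C\log n$ and $|b|\ge C\sigma/\sqrt d$.*

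*(b) The test is $\varphi^{\rm L}$, $d\ge(1+\delta)\log n/\log\log n$ and $|b|\ge C\sigma\kappa/\sqrt d$, where $\kappa=n^{(2+\delta)/(4d)}\sqrt{\log\log n}$.*

*(c) The test is $\varphi^{\rm C}$, $d\ge C\log n$ and $|b|\ge C\sigma\sqrt{(\log n)/d}$.*

In case (b), substituting the lower bound on $d$ gives

$$\kappa/\sqrt d\le(\log n)^{-\delta/8}\log\log n\to0.\tag3$$

For noise with bounded variance, $\sigma$ can be taken constant. If only the moment of order $1+t$ is bounded, the inequality $\|\varepsilon\|\le\|\varepsilon\|_{1+t}$ and part (a) give the rate $\sqrt{n/d}\;n^{-t/(1+t)}$. When $d$ is proportional to $n$, the Huber test removes the dependence of the rate on $t$.

**Theorem 3.** *Suppose that (1) and Assumptions 1 and 2 hold, and fix $\gamma,m\in(0,1)$ and $t\in(0,1]$. There is $C=C(\alpha,\gamma,m,t,\mathbb P_e)$ such that, if $n\ge C$, $d\ge mn$, $\sigma>0$ and $|b|\ge C\sigma/\sqrt n$, then*

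$$\mathbb P(\varphi^{\rm H}\text{ rejects})\ge\mathbb P\big(\|\varepsilon\|_{1+t}\le\sigma n^{1/(1+t)}\big)-\gamma.$$

By Markov's inequality, the power therefore tends to one when $\sqrt n|b|\to\infty$, uniformly over designs and over exchangeable noises with $\mathbb E|\varepsilon_1|^{1+t}\le2$. The test does not use $t$.

If only $\mathbb E|\varepsilon_1|$ is bounded, then $\|\varepsilon\|_{1+t}\le\|\varepsilon\|_1=O_{\mathbb P}(n)$. Taking $t$ small shows that $|b|\ge n^{-1/2+\delta}$ suffices for every $\delta>0$.

### 4.1 Proof sketch

The main task is to bound the critical value uniformly in $v$. For Theorem 2, we show that $Q\Pi v$ consists of a bounded number of large terms, a vector in a fixed subspace of dimension $O(\log n)$, and a remainder controlled by second moments. Then $O(\log n)$ linear and quadratic constraints on $r$ handle all $v$ at once. Imposing them moves $QZ$ by a distance of order $\sqrt{\log n}$, up to a small truncation error, whereas $\|QZ\|\approx\sqrt d$.

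For Theorem 3, we show that the design can hide only boundedly many large entries of $v$. The other entries form a monotone sequence with a polynomial envelope, to which chaining applies.

## 5. Minimax rate optimality of coefficient tests

**Theorem 4.** *Suppose that Assumption 2 holds with $\mathbb P_e=\mathcal N(0,1)$.*

*(a) If $X$ has rank $p$ and $\varepsilon\sim\mathcal N(0,I)$, then every valid test satisfies*

$$\inf_\beta\mathbb P(\text{reject})\le\alpha+|b|\sqrt{n-p}/2.$$

*(b) Fix $\delta\in(0,1)$ and let $1\le n-p\le(1-\delta)\log n/\log\log n$. There are designs $X$ and i.i.d. noise laws, with mean zero and variance $1+o(1)$, under which every valid test satisfies*

$$\sup_{|b|\le(\log n)^{\delta/16}}\ \inf_\beta\ \mathbb P(\text{reject})\le\alpha+o(1).$$

*Both parts only require validity under i.i.d. noise.*

Part (a) shows that the rates in Theorems 2(a) and 3 are optimal. Part (b) and Theorem 2(b) locate the threshold for consistent testing, including its constant.

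Theorem 3 does not contradict the lower bound $n^{-t/(1+t)}$ in Theorem 9 of WWW. Their least favourable $e_i$ takes a value of order $n$ with probability of order $1/n$. Its law changes with $n$ and has variance of order $n$, so it lies outside Assumption 2.

## 6. Discussion

Under Assumption 2, neither the restriction $p<n/2$ nor the rate $n^{-t/(1+t)}$ is forced by finite-sample validity.

Several questions remain. The tests $\varphi^{\rm L}$ and $\varphi^{\rm H}$ involve optimisation problems for which we give no efficient algorithm, so only $\varphi^{\rm C}$ is ready for use. We have not determined the exact rate when $n-p$ lies between $\log n/\log\log n$ and $C\log n$, or when the variance is infinite and $n-p=o(n)$. We also do not know whether the factor $n^\delta$ can be removed at $t=0$.

# Supplement

## A1. Proof of finite-sample size validity statements

**Proof of Lemma 1.** First consider $f(x)=2\langle z,x\rangle-x^\top Ax$ with $A$ positive definite. For a partition $\mathcal B$ of $[n]$, let $L_{\mathcal B}$ be the space of vectors constant on its blocks. Let $x_{\mathcal B}$ maximise $f$ on $L_{\mathcal B}$. The vector $g_{\mathcal B}=z-Ax_{\mathcal B}$ sums to zero on each block.

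Its sum over a nonempty proper subset of a block is a linear function of $z$. This function is not identically zero, because $g_{\mathcal B}=z$ when $z\perp L_{\mathcal B}$. So for $z$ outside finitely many hyperplanes, none of these sums vanishes. Fix such a $z$.

To each of the $n!$ cones $\Pi\mathcal M$, assign the partition $\mathcal B$ formed by the level sets of the maximiser of $f$ on that cone. The maximiser is a local maximum on $L_{\mathcal B}$, so it equals $x_{\mathcal B}$. Hence $\mathcal B$ determines the order of the blocks.

Slightly raising an initial segment of a block stays inside the cone. Thus all initial partial sums of $g_{\mathcal B}$ within a block are nonpositive. At most one cyclic rotation of any ordering of the block has this property, since two would force a proper subset to have sum zero.

Therefore at most $\prod_{B\in\mathcal B}(|B|-1)!$ cones receive $\mathcal B$. This is the number of permutations with cycle partition $\mathcal B$. Both counts sum to $n!$, so they agree for every $\mathcal B$. It follows that $\sup_{\Pi\mathcal M}f\overset{\rm d}{=}\sup_{\mathrm{Fix}(\Pi)}f$.

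By continuity this holds for all $z$. Take $z=QZ$ and $A=Q+\tau I$, and let $\tau\downarrow0$. The suprema increase to the two sides of the lemma. ∎

**Proof of Theorem 1.** Under $H_0$ we have $QY=Q\varepsilon$. Breaking ties at random, write $\varepsilon=\Pi_0v$, where $v\in\mathcal M$ and $\Pi_0$ is uniform and independent of $v$. Conditioning on $v$ proves validity of $\varphi^{\rm L}$ and of each component of $\varphi^{\rm H}$. A union bound treats $\varphi^{\rm H}$.

For the cycle test, let $a_0^2$ be the supremum in Lemma 1 for $\Pi_0$, with $a_0\ge0$. Maximising along the ray through $\varepsilon$ gives $T:=\langle QZ,\varepsilon\rangle/\|Q\varepsilon\|\le a_0$. By Lemma 1, the variables $a_0,a(\Pi_1),\dots,a(\Pi_K)$ are i.i.d. Hence $(1+\#\{k:a(\Pi_k)\ge T\})/(K+1)$ is a valid p-value. The same holds with $-\varepsilon$ in place of $\varepsilon$, and a union bound finishes the proof. ∎

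## A2. Preliminary lemmas for power analysis

From now on $n$ is large. The constants $c,C$ may change between occurrences and depend only on the parameters listed in the relevant statement. It suffices to bound the total exceptional probability by a fixed multiple of $\gamma$.

**Truncation.** By truncating and centring each coordinate, write $e=e'+e''$, where the pairs $(e_i',e_i'')$ are i.i.d. and centred, $|e_i'|\le A$, and $\mathbb E(e_i'')^2\le\gamma/10^4$. For a fixed orthogonal projection $P$ of rank $h$,

$$\mathbb P\big(\|Pe''\|>0.01\sqrt h\big)\le\gamma,\qquad\mathbb P\big(\big|\|Pe'\|-\sqrt h\big|>0.03\sqrt h\big)\le2\exp(-ch).\tag{A1}$$

These follow from Markov's inequality and the Hanson–Wright inequality (Rudelson and Vershynin, 2013).

**Pairing.** Write $l'=n+1-l$. Call $v\in\mathcal M$ *balanced* if $v_l\ge0\ge v_{l'}$ for $l\le\lceil n/2\rceil$. Since $Q$ annihilates constants, only balanced $v$ need be considered in $c_\alpha$. For $l\le n/2$, put

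$$\Delta_l=v_l-v_{l'},\qquad z_l=\mathbf 1_{\{\pi(l)\}}-\mathbf 1_{\{\pi(l')\}}.$$

Then $\Delta_l$ is nonincreasing and $\Delta_l\ge\max(|v_l|,|v_{l'}|)$. Swapping each pair at random gives

$$\Pi v\overset{\rm d}{=}a_\pi+\tfrac12\sum_l\xi_l\Delta_lz_l,\tag{A2}$$

where $a_\pi$ is determined by $\pi$ and $v$, and the $\xi_l$ are independent uniform signs, independent of $\pi$.

Suppose that $f_l\in[0,1]$ depends only on $(\pi(l),\pi(l'))$, and put $\mu=\sum_l\mathbb Ef_l\le n$. For $l\ne j$ we have $\mathbb Ef_lf_j\le\frac{n(n-1)}{(n-2)(n-3)}\mathbb Ef_l\,\mathbb Ef_j$. Thus $\mathrm{Var}\sum_lf_l\le C\mu$, and

$$\mathbb P\Big(\sum_lf_l<\mu/2\Big)\le C/\mu.\tag{A3}$$

**Lemma A1.** *Let $N$ be a seminorm and let $a,y_1,y_2,\dots$ be finitely many fixed vectors. Suppose that there are $M$ disjoint groups $G$ of indices with $\mathbb E\,N(\sum_{l\in G}\xi_ly_l)^2\ge\rho^2>0$. Then, with $C$ absolute,*

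$$\mathbb P\Big(N\big(a+\textstyle\sum_l\xi_ly_l\big)<\rho/2\Big)\le C/\sqrt M.$$

*Proof.* Kahane's inequality bounds the $L^4$ norm of the seminorm of a random signed sum by an absolute multiple of its $L^2$ norm (Ledoux and Talagrand, 1991, Chapter 4). By the Paley–Zygmund inequality, each group sum therefore has seminorm at least $\rho/2$ with probability at least $c$. By independence, at least $cM/2$ groups do so, except with probability $C/M$.

Multiply each group sum by a new independent sign, which does not change the law. Condition on everything except the new signs of those groups. Kleitman (1970) proved that a random signed sum of $k$ vectors of norm at least $s$, in any normed space, lies in a given open ball of radius $s$ with probability at most $\binom k{\lfloor k/2\rfloor}2^{-k}\le k^{-1/2}$. The lemma follows. ∎

**Lemma A2.** *Let $x$ be a random vector with finite support in a Euclidean space, and let $k\ge1$ and $\omega\in(0,1)$. There is a subspace $B$ of dimension at most $n_0=\lceil4k/\omega^2\rceil$ such that, for every subspace $H$ of dimension at most $k$,*

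$$\mathbb P\big(\mathrm{dist}(x,B)>(k+1)\,\mathrm{dist}(x,H)\big)\le\omega.$$

*Proof.* Consider any vectors $x^0,\dots,x^{n_0}$. We claim that all but $k$ of them are within $(k+1)\,\mathrm{dist}(x^a,H)$ of the span of the others.

For $\tau>0$, put $y^a=x^a/(\mathrm{dist}(x^a,H)+\tau)$. Among the vectors $\mathrm{Proj}_Hy^a$, choose a basis of their span with maximal volume. By Cramer's rule, all the other projections are combinations of this basis with coefficients in $[-1,1]$. Since $\mathrm{dist}(y^a,H)\le1$, each remaining $y^a$ is within $k+1$ of the span of the selected ones. Letting $\tau\downarrow0$ proves the claim.

Let $B^*$ be spanned by $n_0$ independent copies of $x$. By exchangeability,

$$\mathbb P\big(\mathrm{dist}(x,B^*)>(k+1)\,\mathrm{dist}(x,H)\big)\le k/n_0.$$

For fixed $x$, let $u(x)$ be the least $u\ge0$ with $\mathbb P(\mathrm{dist}(x,B^*)>u)\le\omega/2$. By Markov's inequality, for every $H$,

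$$\mathbb P\big(u(x)>(k+1)\,\mathrm{dist}(x,H)\big)\le2k/(n_0\omega)\le\omega/2.$$

By Fubini's theorem, some realisation $B$ of $B^*$ satisfies $\mathbb P(\mathrm{dist}(x,B)>u(x))\le\omega/2$. This $B$ works. ∎

## A3. Proof of Theorem 2

### A3.1 Bounding the critical value

For each $i$, consider the smallest closed ball about $q_i$ containing more than $n/2$ of the columns of $Q$. Let $q_*$ be a column for which its radius $\varrho$ is least, and put $x_i=q_i-q_*$. Then

$$\#\{j:\|x_i-x_j\|\ge\|x_i\|/2\}\ge n/2\quad\text{for every }i.\tag{A4}$$

Indeed, if $\|x_i\|\le2\varrho$, at most $n/2$ columns are at distance less than $\varrho$ from $q_i$. If $\|x_i\|>2\varrho$, all columns in the ball about $q_*$ qualify.

Relabel the observations so that $\|x_1\|\ge\dots\ge\|x_n\|$. Let $\mathcal D$ consist of $n$ and the numbers $1,2,4,\dots$ below $n$. For an integer $R\ge2$, let $\mathcal G$ consist of $0$, $n$ and the numbers $1,R,R^2,\dots$ below $n$. Define

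$$B_0=\mathrm{span}\Big\{\sum_{i>g}x_i:g\in\mathcal G\Big\}.$$

Then $\dim B_0\le2+\log n/\log R$. Also $q_*\in B_0$, because $\sum_ix_i=-nq_*$.

**Proposition A1.** *There are $k,\omega,C$, depending only on $\alpha$, such that $c_\alpha(T^{\rm L}_r)\le C\lambda\sqrt R$ whenever $r\in\mathcal W\cap B_0^\perp$ and $\lambda>0$ satisfy the following conditions.*

*(I) For every $s\in\mathcal D\cup\{0\}$, $\ \sum_{i>s}\langle r,x_i\rangle^2\le\lambda^2\sum_{i>s}\|x_i\|^2$.*

*(II) For all $s_1,\dots,s_k\in\mathcal D$, if the $I_a$ are independent and uniform on $[s_a]$ and $F=B_0+\mathrm{span}(x_{I_1},\dots,x_{I_k})$, then $\mathbb P(\|\mathrm{Proj}_Fr\|>\lambda)\le\omega$.*

*Proof.* Fix a balanced $v$, put $y=Q\Pi v$, and let $M$ be a large constant depending on $\alpha$.

*Step 1: a lower bound on $\|y\|$.* Choose $\rho>0$ to solve

$$\frac1n\sum_{i,j}\min\big(v_j^2\|x_i\|^2/\rho^2,\,1\big)=M.$$

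If there is no solution, the left side is always below $M$, and we put $\rho=0$.

Suppose that $\rho>0$, and let $f_l=\min(\Delta_l^2\|Qz_l\|^2/(4\rho^2),1)$. By (A4),

$$\mathbb Ef_l\ge\frac1{32n}\sum_i\min(\Delta_l^2\|x_i\|^2/\rho^2,1).$$

Hence $\sum_l\mathbb Ef_l\ge M/64$. By (A3), except with probability $C/M$, we can form $\lfloor M/256\rfloor$ disjoint groups, each with $\sum f_l\ge1$. Apply Lemma A1 to (A2) with $N(\cdot)=\|Q\cdot\|$. For $M$ large enough this gives

$$\mathbb P(\|y\|<\rho/2)\le\alpha/4.\tag{A5}$$

This bound is trivial when $\rho=0$.

*Step 2: the small terms.* Round $\#\{i:|v_j|\|x_i\|>\rho\}$ up to the nearest $s_j\in\mathcal D\cup\{0\}$. Round $s_j$ up to the nearest $g_j\in\mathcal G$. The choice of $\rho$ gives

$$\sum_js_j\le2Mn,\qquad\sum_jg_j\le2MRn,\qquad\sum_jv_j^2\sum_{i>s_j}\|x_i\|^2\le Mn\rho^2.$$

Put $J=\{j:\pi(j)\le s_j\}$ and

$$\eta=\sum_{j\notin J}v_jx_{\pi(j)}-\frac1n\sum_jv_j\sum_{i>g_j}x_i.$$

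Then $y-\eta$ belongs to $F_J:=B_0+\mathrm{span}\{x_{\pi(j)}:j\in J\}$, and

$$\mathbb E\eta=\frac1n\sum_jv_j\sum_{s_j<i\le g_j}x_i.$$

Hoeffding's (1951) variance formula gives $\mathrm{Var}\sum_jc_{j\pi(j)}\le\sum_{i,j}c_{ji}^2/(n-1)$ for any array. Using this for the variance and Cauchy–Schwarz for the mean, we obtain, for every vector $u$,

$$\mathbb E\langle u,\eta\rangle^2\le\frac{4MR}n\sum_jv_j^2\sum_{i>s_j}\langle u,x_i\rangle^2.$$

Sum over an orthonormal basis, and separately take $u=r$ and use (I). Both $\mathbb E\|\eta\|^2$ and $\mathbb E\langle r,\eta\rangle^2/\lambda^2$ are then at most $4M^2R\rho^2$. Hence, except with probability $\alpha/4$,

$$\|\eta\|+|\langle r,\eta\rangle|/\lambda\le C\sqrt R\,\rho.\tag{A6}$$

*Step 3: the large terms.* Since $\mathbb E|J|\le2M$, the choice $k=\lceil8M/\alpha\rceil$ gives $\mathbb P(|J|>k)\le\alpha/4$.

Condition (II) also holds for fewer than $k$ indices. Moreover, $n(n-1)\cdots(n-h+1)\ge(n/3)^h$. Counting the possible values of $(\pi(j))_{j\in J_0}$ therefore gives, for every $J_0$ with $|J_0|\le k$,

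$$\mathbb P\big(J=J_0,\ \|\mathrm{Proj}_{F_J}r\|>\lambda\big)\le\omega\prod_{j\in J_0}\frac{3s_j}n.$$

The sum over $J_0$ is at most $\omega\exp(6M)$. Take $\omega=\alpha\exp(-6M)/4$.

With probability at least $1-\alpha$, we now have $\|y\|\ge\rho/2$, (A6) and $\|\mathrm{Proj}_{F_J}r\|\le\lambda$. On this event,

$$|\langle r,y\rangle|\le|\langle r,\eta\rangle|+\lambda(\|y\|+\|\eta\|)\le C\lambda\sqrt R\,\|y\|.\qquad∎$$

### A3.2 A large set of instruments

Set $\kappa=1$ in case (a) of Theorem 2.

**Proposition A2.** *In cases (a) and (b), there are a subspace $\mathcal U\subseteq\mathcal W$ with $\dim\mathcal U\ge cd$ and a closed convex set $\mathcal K\subseteq\mathcal U$, both depending on the data only through $X$, such that $c_\alpha(T^{\rm L}_r)\le C\kappa$ for $r\in\mathcal K$. The standard Gaussian measure of $\mathcal K$ in $\mathcal U$ is at least $n^{-C}$ in case (a), and at least $1/2$ in case (b).*

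*Proof.* (a) Take $R=2$. For each $s\in\mathcal D$, let $I$ be uniform on $[s]$, and apply Lemma A2 to $\mathrm{Proj}_{B_0^\perp}x_I$ with error $\omega/(2k)$. Add $B_0$ to the resulting subspace and call the sum $B_s$.

Let $\mathcal U$ be the orthogonal complement of $\sum_sB_s$ in $\mathcal W$. Its codimension is $O(\log n)$, so $\dim\mathcal U\ge d/2$ when the constant in (a) is large. Let $u_{s,i}$ be the normalised component of $x_i$ orthogonal to $B_s$, or zero if that component vanishes.

Define $\mathcal K$ by (I) with $\lambda^2=2$, together with

$$\frac1s\sum_{i\le s}\langle r,u_{s,i}\rangle^2\le2\qquad(s\in\mathcal D).$$

These are $O(\log n)$ symmetric convex constraints. Each has Gaussian measure at least $1/2$, by Markov's inequality. The Gaussian correlation inequality (Royen, 2014) says that the measure of an intersection of closed symmetric convex sets is at least the product of their measures. This gives the bound $n^{-C}$.

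It remains to verify (II) for $r\in\mathcal K$. Put $H_a=B_0+\mathrm{span}\{x_{I_j}:j\ne a\}$, which is independent of $I_a$. By Markov's inequality and Lemma A2, with probability at least $1-\omega$, for all $a\le k$,

$$|\langle r,x_{I_a}\rangle|\le\sqrt{4k/\omega}\ \mathrm{dist}(x_{I_a},B_{s_a})\le(k+1)\sqrt{4k/\omega}\ \mathrm{dist}(x_{I_a},H_a).$$

If $w\in\sum_at_ax_{I_a}+B_0$, then $|t_a|\,\mathrm{dist}(x_{I_a},H_a)\le\|w\|$. Hence $|\langle r,w\rangle|\le k(k+1)\sqrt{4k/\omega}\,\|w\|$ for every $w\in F$. Proposition A1 applies with constant $\lambda$.

(b) Take $R=\lceil n^{(1+\delta/2)/d}\rceil$ and $\mathcal U=\mathcal W\cap B_0^\perp$. For large $n$ we have $\dim\mathcal U\ge\delta d/4$. Put $\lambda_0^2=C\log\log n$. Define $\mathcal K$ by (I) with $\lambda=\lambda_0$, together with $\mathbb E\|\mathrm{Proj}_Fr\|^2\le\lambda_0^2$ for all $s_1,\dots,s_k\in\mathcal D$.

There are $O((\log n)^k)$ constraints. Each has the form $r^\top\Gamma r\le\lambda_0^2$, with $\Gamma$ positive semidefinite on $\mathcal U$ and of trace at most $k$. For a standard Gaussian $g$ in $\mathcal U$, Jensen's inequality gives $\mathbb E\exp(g^\top\Gamma g/(4k))\le\sqrt2$. A union bound shows that $\mathcal K$ has measure at least $1/2$. By Markov's inequality, Proposition A1 applies with $\lambda=\lambda_0/\sqrt\omega$. ∎

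### A3.3 Completion of the proof

Consider cases (a) and (b). Let $d'=\dim\mathcal U$, $u=\mathrm{Proj}_{\mathcal U}e$, and let $g$ be standard Gaussian in $\mathcal U$.

A centred variable bounded by $A$ is dominated in convex order by $A$ times a uniform sign, and hence by $\mathcal N(0,4A^2)$. The distance to a convex set is convex and $1$-Lipschitz. Coordinatewise comparison and Gaussian concentration therefore give

$$\mathbb E\,\mathrm{dist}(\mathrm{Proj}_{\mathcal U}e',2A\mathcal K)\le2A\,\mathbb E\,\mathrm{dist}(g,\mathcal K)\le2A\sqrt{2\log\big(1/\mathbb P(g\in\mathcal K)\big)}.$$

This is at most $\gamma\sqrt{d'}/10$ when the constant in Theorem 2 is large. By (A1) and Markov's inequality, except with probability $O(\gamma)$, we have

$$\|u\|\ge0.9\sqrt{d'},\qquad\|Qe\|\le2\sqrt d,$$

and some $r_0\in2A\mathcal K$ satisfies $\|r_0-u\|\le\|u\|/2$.

Then $\langle r_0,Z\rangle=\langle r_0,u\rangle\ge cd$ and $\|r_0\|\le3\sqrt d$. Rescaling $r_0$ shows that the minimum in (2) is at most $C\kappa$. Thus

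$$c_\alpha(T^{\rm L}_{\hat r})\le C\kappa,\qquad\|\hat r\|\le C\kappa\sqrt d.$$

Given the order statistics of $\varepsilon$, the second moment matrix of $Q\varepsilon$ is $s^2Q$, where $s^2\le\|\varepsilon\|^2/(n-1)$. Also $\hat r$ is independent of $\varepsilon$. So on $\{\|\varepsilon\|\le\sigma\sqrt n\}$, outside a further event of probability $O(\gamma)$,

$$|\langle\hat r,\varepsilon\rangle|\le C\sigma\|\hat r\|,\qquad\|Q\varepsilon\|\le C\sigma\sqrt d.$$

Under the stated condition on $b$, it follows that

$$T^{\rm L}_{\hat r}(Y)\ge\frac{|b|d-C\kappa\sigma\sqrt d}{(2|b|+C\sigma)\sqrt d}\ge c\sqrt d\,\min(1,|b|/\sigma).\tag{A7}$$

In both cases $\kappa/\sqrt d\to0$, by (3) in case (b). Hence (A7) exceeds the critical value when the constant in Theorem 2 is large enough.

For (c), the same calculation with $r=QZ$ gives the final lower bound in (A7). A uniform permutation has $\sum_{i\le n}1/i$ cycles on average, and $Q$ annihilates constants. Therefore

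$$\mathbb E\,a(\Pi)^2=\mathbb E\dim Q\,\mathrm{Fix}(\Pi)\le\log n.$$

So $\max_ka(\Pi_k)^2\le K(\log n)/\gamma$ except with probability $\gamma$, and (c) follows. ∎

## A4. Proof of Theorem 3

Fix a component $j$ so large that $\nu\le1+t$, $\alpha_j\le\gamma$, and $\theta$ is small enough for Step 3. We use the following facts. Since $\psi$ projects onto a convex subset of $\mathcal W$, we have $\psi(y)=\psi(Qy)$ and

$$\|\psi(y)-\psi(\tilde y)\|^2\le\langle\psi(y)-\psi(\tilde y),\,y-\tilde y\rangle.\tag{A8}$$

By Hölder's inequality, for $u\in\mathcal W$,

$$|\langle u,y\rangle|\le n\|u\|_\infty N_1(y),\qquad N_1(y)\le N_\nu(y)\le\|Qy\|/\sqrt n.\tag{A9}$$

*Step 1: only boundedly many entries can be hidden.* We claim that there are constants $k,C_0$ such that, for every balanced $v$, with probability at least $1-\alpha_j/2$,

$$\max_{k\le l\le n/2}(l/n)^{1/\nu}\Delta_l\le C_0N_\nu(\Pi v).\tag{A10}$$

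Let $l_0$ attain the maximum, and assume that $\Delta_{l_0}>0$. We have $\|Qz_l\|^2\le2$ and $\mathbb E\|Qz_l\|^2=2d/(n-1)\ge2m$. Thus $\mathbb P(\|Qz_l\|^2\ge m)\ge m/2$. By (A3), except with probability $C/k$, at least $ml_0/4$ indices $l\le l_0$ have $\|Qz_l\|^2\ge m$.

Condition on such a $\pi$. From these indices form $M$ disjoint groups of size $h=\lfloor ml_0/(4M)\rfloor$, where $k\ge4M/m$. For one group put $z=\sum_l\xi_lz_l$, and let $\nu'\ge2$ be the exponent conjugate to $\nu$.

The $z_l$ are orthogonal, so $\sum_l\langle q_i,z_l\rangle^2\le2$ for every $i$. Khintchine's inequality gives

$$\mathbb E\|Qz\|_{\nu'}^{\nu'}\le C\sum_i\Big(\sum_l\langle q_i,z_l\rangle^2\Big)^{\nu'/2}\le C\sum_l\|Qz_l\|^2\le Ch.$$

By Hölder's inequality,

$$mh\le\mathbb E\langle Qz,z\rangle\le Ch^{1/\nu'}n^{1/\nu}\big(\mathbb EN_\nu(z)^\nu\big)^{1/\nu}.$$

Hence $\mathbb EN_\nu(z)^2\ge c(h/n)^{2/\nu}$.

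The function $(t_l)\mapsto\mathbb EN_\nu(\sum_l\xi_lt_lz_l)^2$ is convex and even in each coordinate, so it is nondecreasing in each $|t_l|$. Since $\Delta_l\ge\Delta_{l_0}$ within the groups, Lemma A1 applies to (A2) with $\rho=c\Delta_{l_0}(h/n)^{1/\nu}$. Choosing first $M$ and then $k$ large proves (A10).

*Step 2: the critical value.* For fixed $\Pi$, let $\mathcal V_\Pi$ be the set of balanced $w$ satisfying $N_\nu(\Pi w)\le1$ and

$$|w_l|,|w_{l'}|\le C_0(n/l)^{1/\nu}\qquad(k\le l\le n/2).$$

On the event (A10),

$$T^{\rm H}_{Qe'}(\Pi v)\le W:=\sup_{w\in\mathcal V_\Pi}|\langle e',\psi(\Pi w)\rangle|.$$

The variable $W$ does not depend on $v$. We bound it by chaining.

Put $\zeta=(1+\nu)/2$ and $\|a\|_*=(n^{-1}\sum_i|a_i|^\zeta)^{1/\zeta}$. Suppose that $y-\tilde y=a+a'$, and let $D=\psi(y)-\psi(\tilde y)$. Since $|D_i|\le2$, we have $|D_ia_i|\le D_i^2/2+2|a_i|^\zeta$. With (A8) and (A9), this yields

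$$\|D\|^2\le4n\big(\|a\|_*^\zeta+N_1(a')\big).\tag{A11}$$

Split $w=w^{\rm ext}+w^{\rm mid}$, where $w^{\rm ext}$ retains the first and last $k-1$ coordinates.

For $i\ge1$, consider the indices $l\ge k$ in $(2^{-i-1}n,2^{-i}n]$, and separately their mirror images. On each such block, $w$ is monotone and bounded by $C2^{i/\nu}$. Its $\|\cdot\|_*$ norm there is at most $C2^{-2i\chi}$, where $2\chi=1/\zeta-1/\nu>0$.

Monotone functions with values in $[0,1]$ have log covering number at most $C/\tau$ at radius $\tau$ in $L^\zeta$ of any probability measure (van der Vaart and Wellner, 1996, Theorem 2.7.5). We can therefore cover block $i$ at radius $\tau2^{-i\chi}$ with log covering number at most $C2^{-i\chi}/\tau$. Summing over blocks, the vectors $w^{\rm mid}$ satisfy $\|w^{\rm mid}\|_*\le C$ and have log covering number at most $C/\tau$ at radius $\tau$.

Next, $N_1(\Pi w^{\rm ext})\le1+\|w^{\rm mid}\|_*\le C$, and these vectors lie in a space of dimension at most $2k$. For $\tau\le1$, their log covering number in $N_1$ at radius $\tau$ is at most $2k\log(C/\tau)$.

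By (A11), the set $\{\psi(\Pi w)/\sqrt n:w\in\mathcal V_\Pi\}$ has Euclidean log covering number at most $C\tau^{-2/\zeta}$ at radius $\tau\le1$. It lies in the unit ball and contains zero. The process $\langle e',\cdot\rangle$ has sub-Gaussian increments, so Dudley's entropy bound (Ledoux and Talagrand, 1991, Chapter 11) gives

$$\mathbb E_{e'}W\le C\sqrt n\int_0^1\tau^{-1/\zeta}\,d\tau\le C\sqrt n.$$

Apply Markov's inequality first in $e'$ and then in $\Pi$, and use (A10). Except with probability $\gamma$, we get $c_{\alpha_j}(T^{\rm H}_{Qe'})\le C\sqrt n$. By (A1), the instrument $Qe'$ is feasible except with probability $O(\gamma)$. On the remaining event,

$$c_{\alpha_j}(T^{\rm H}_{\hat r})\le C\sqrt n.\tag{A12}$$

*Step 3: the signal.* For $S\subseteq[n]$, let $Q_S$ project onto the vectors in $\mathcal W$ that vanish on $S$. Its rank is at least $d-|S|$, and $\|Q_Se''\|\le\|Qe''\|$.

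The number of sets with $|S|\le2\theta n$ is at most $\exp(C\theta n\log(1/\theta))$ for small $\theta$. By (A1) and a union bound, if $\theta$ is small enough, then except with probability $O(\gamma)$,

$$\|Qe\|\le1.04\sqrt d,\qquad\min_{|S|\le2\theta n}\|Q_Se\|\ge0.9\sqrt d.\tag{A13}$$

Suppose also that $\|\varepsilon\|_{1+t}\le\sigma n^{1/(1+t)}$, and put $\lambda=\theta/(\sigma+2|b|)$. Then $N_\nu(\lambda Y)\le\theta$ and $N_\nu(\lambda\varepsilon)\le\theta$.

By (A8) and (A9), $\|\psi(y)\|^2\le nN_\nu(y)$. So the set $S$ of coordinates at which $\psi(\lambda Y)$ or $\psi(\lambda\varepsilon)$ equals $\pm1$ has size at most $2\theta n$.

The optimality condition for projection onto a polytope says that $y-\psi(y)$ is the sum of a vector in $\mathcal W^\perp$ and a vector supported where $|\psi_i(y)|=1$. Hence $D=\psi(\lambda Y)-\psi(\lambda\varepsilon)$ satisfies $Q_SD=\lambda bQ_Se$. By (A8),

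$$|\langle e,D\rangle|\ge\lambda|b|\,\|Q_Se\|^2,\qquad\|D\|\le\lambda|b|\,\|Qe\|.$$

Since $\|\hat r-Qe\|\le\|Qe\|/4$, (A13) gives $|\langle\hat r,D\rangle|\ge\lambda|b|d/2$. Therefore

$$T^{\rm H}_{\hat r}(Y)\ge\frac{\theta|b|d}{2(\sigma+2|b|)}-T^{\rm H}_{\hat r}(\varepsilon).$$

The last term is at most the critical value except with probability $\alpha_j\le\gamma$, because $\varepsilon$ is exchangeable and independent of $\hat r$. By (A12) and $d\ge mn$, the test rejects once $n$ and $\sqrt n|b|/\sigma$ exceed a large constant. ∎

## A5. Proof of Theorem 4

Let the columns of $V$ form a basis of $\mathrm{span}(X)^\perp$. For each $Z$, let $\varepsilon^0$ be an i.i.d. noise vector whose law may depend on $Z$. Every valid test satisfies

$$\inf_\beta\mathbb P(\text{reject})\le\alpha+\mathbb E_Z\,\mathrm{TV}\big(V^\top(bZ+\varepsilon),\,V^\top\varepsilon^0\big),\tag{A14}$$

where the total variation distance is between the conditional laws given $Z$.

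To see this, couple the two vectors maximally and draw $\beta\sim\mathcal N(0,\tau^2I)$ independently. When the vectors agree, $bZ+\varepsilon-\varepsilon^0\in\mathrm{span}(X)$. A fixed shift in this space changes the law of $X\beta$ by $o(1)$ in total variation as $\tau\to\infty$. Validity and dominated convergence give (A14).

**(a)** Take $V$ orthonormal and $\varepsilon^0\sim\mathcal N(0,I)$. The distance in (A14) is at most $|b|\,\|V^\top e\|/2$, and $\mathbb E\|V^\top e\|\le\sqrt{n-p}$.

**(b)** *The design.* Write $L=\log n$, $D=n-p$ and $R=\lceil L^{1+\delta}\rceil$. Since $R^{D+1}\le n^{1-\delta^2+o(1)}$, we can choose disjoint subsets of $[n]$ with $G_0=[D]$ and $|G_\ell|=R^{\ell+1}$ for $1\le\ell\le D$. Put

$$V_\ell=\mathbf 1_{\{\ell\}}+n^{-2\ell}\mathbf 1_{G_\ell}.$$

Let the columns of $X$ form a basis of the orthogonal complement of $V_1,\dots,V_D$.

*Moment matching.* Set $A=L^{\delta/8}$ and $h=L^{-\delta/4}$, and fix an odd $k\ge32/\delta$. Let $w_1,\dots,w_k$ solve the Vandermonde system

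$$\sum_{a=1}^kw_aa=1,\qquad\sum_{a=1}^kw_aa^j=0\quad(2\le j\le k).$$

For $|\mu|\le A$, let the measure $\Lambda_\mu$ put mass $(A\max_i|w_i|+\mu w_a)/h$ at $ah$, for $a\in[k]$. It is nonnegative and has total mass at most $CA/h$.

Let $W_\mu$ be compound Poisson with Lévy measure $\Lambda_\mu$, so that its $j$th cumulant is $\int x^j\,d\Lambda_\mu$. Put $\bar\mu=\mathbb EW_0\le CA$. Then $W_\mu-\bar\mu-\mu$ is centred, and its first $k$ moments do not depend on $\mu$. For $2\le j\le k+1$, its $j$th cumulant is at most $C(Ah)^{j/2}$. Its moment of even order $k+1$ is therefore at most $C(Ah)^{(k+1)/2}\le CL^{-2}$.

Let $g\sim\mathcal N(0,1)$ be independent of these variables. For $|f|\le1$, the derivative of order $k+1$ of $x\mapsto\mathbb Ef(g+x)$ is bounded by a constant. Taylor's theorem gives

$$\mathrm{TV}\big(g+W_\mu-\bar\mu,\ \mu+g+W_0-\bar\mu\big)\le CL^{-2}.\tag{A15}$$

*The two noise laws.* Under the alternative, let the $\varepsilon_i$ be independent copies of $g+W_0-\bar\mu$. They have mean zero and variance $1+O(Ah)=1+o(1)$.

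Put $\mu_\ell=b\langle V_\ell,Z\rangle=b\langle V_\ell,e\rangle$. Since $e$ is Gaussian, $D\le L$ and $|b|\le L^{\delta/16}$, we have $\max_\ell|\mu_\ell|\le A$ with probability $1-o(1)$. For such $Z$, define the null noise by

$$\varepsilon_i^0=g_i-\bar\mu+\sum_{\ell=1}^Dn^{2\ell}W_i^{(\ell)}.$$

Here all variables are independent, $g_i\sim\mathcal N(0,1)$, and $W_i^{(\ell)}$ is compound Poisson with Lévy measure $\Lambda_{\mu_\ell}/|G_\ell|$. The $\varepsilon_i^0$ are i.i.d.

*Comparison.* The probability that $W_i^{(\ell)}\ne0$ for some $\ell$ and some $i\in G_0\cup\dots\cup G_{\ell-1}$ is at most

$$CDA/(hR)\le CL^{-5\delta/8}=o(1).$$

Outside this event,

$$\langle V_\ell,\varepsilon^0\rangle=g_\ell-\bar\mu+\sum_{i\in G_\ell}W_i^{(\ell)}+n^{-2\ell}\sum_{i\in G_\ell}\Big(g_i-\bar\mu+\sum_{j<\ell}n^{2j}W_i^{(j)}\Big).$$

Under the alternative,

$$\langle V_\ell,bZ+\varepsilon\rangle=\mu_\ell+\varepsilon_\ell+n^{-2\ell}\sum_{i\in G_\ell}\varepsilon_i.$$

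In both displays, the last term has expected absolute value $O(L^2/n)$ and is independent of the Gaussian variables indexed by $G_0$. Condition on all the other variables. Deleting these last terms then shifts a standard Gaussian vector, and so changes each joint law by $O(L^3/n)$ in total variation.

The two remaining vectors have independent coordinates, and $\sum_{i\in G_\ell}W_i^{(\ell)}\overset{\rm d}{=}W_{\mu_\ell}$. By (A15), their total variation distance is at most $CD/L^2=o(1)$. All bounds are uniform in $b$, so (A14) completes the proof. ∎
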